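\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\m{\mathfrak{m}}
\def\l{\lambda}
\def\om{\omega}
\def\b{\beta}
\def\g{\gamma}
\def\phi{\varphi}
\def\ul{\underline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\exc}{exc}

\title{Flag manifolds in oriented cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all complex, quaternionic and oriented real flag manifolds that
have infinite order in the oriented cobordism ring, extending a theorem of
Sankaran--Varadarajan \cite{SV} from Grassmannians to flags of any length.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds in this paper are smooth and closed. By a theorem of Thom
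\cite{Th}, an oriented manifold has infinite order in the oriented cobordism
ring $\Omega_*$ exactly when one of its Pontryagin numbers is nonzero. Wall
\cite{Wa} showed that a manifold of finite order is an oriented boundary as
soon as it is an unoriented one. The characteristic classes of homogeneous
spaces have been known since Borel and Hirzebruch \cite{BH}, and there are
closed formulas for their cobordism classes \cite{BE,BT}. These formulas are
alternating sums over a Weyl group, however, and they do not tell us whether
the class is zero.

\medskip

The question of which flag manifolds bound has been answered for
Grassmannians. Sankaran \cite{Sa} treated unoriented cobordism. Sankaran and
Varadarajan \cite{SV} found the Grassmannians that are oriented boundaries
and those that have infinite order in $\Omega_*$. For longer flags the
unoriented question is recorded as open in \cite[Remark 3.9]{NS}, and to our
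knowledge the oriented one has been open as well, even modulo torsion. Here we
answer the oriented question modulo torsion.

The main case is the complex one. For a tuple $\l=(n_1,\ldots,n_s)$ of
positive integers (the {\em blocks}) with sum $n$, put
$$X_\l=U(n)/U(n_1)\times\cdots\times U(n_s),$$
and let $j$ be the number of odd blocks. There are two evident ways to reverse
the orientation of $X_\l$. If $j\equiv2,3\pmod 4$, the complex dimension is
odd and one can use complex conjugation. If two odd blocks are equal, one can
interchange them. Our main theorem says that nothing else makes the Pontryagin
numbers vanish.

\begin{thm}\label{t.main}
The manifold $X_\l$ has infinite order in $\Omega_*$ if and only if the odd
blocks of $\l$ are pairwise distinct and $j\equiv0,1\pmod4$.
\end{thm}

For $j\le1$ this is classical, because the signature is nonzero. For $j\ge2$
the signature vanishes. If all blocks are odd, then $X_\l$ is spin, and the
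whole elliptic genus vanishes along with the signature by a theorem of
Hirzebruch and Slodowy \cite{HS}. The first manifold that these arguments
leave undecided is $X_{(1,3,5,7)}$, of real dimension $172$. We prove a more
precise statement, which measures how far $X_\l$ is from being detected by the
signature. Let $\m$ be the kernel of the ring homomorphism
$\Omega_*\otimes\Q\to\Q$ given by the signature.

\begin{thm}\label{t.order}
Suppose that the odd blocks of $\l$ are pairwise distinct and
$j\equiv0,1\pmod4$. Put $e=j(j-1)/2$. Then the class of $X_\l$ lies in $\m^e$
and not in $\m^{e+1}$.
\end{thm}

The quaternionic and real cases are much easier, because there the first
Pontryagin class plays the role of an ample divisor.

\begin{thm}\label{t.RH}
Let $s\ge2$. The quaternionic flag manifold $Sp(n)/\prod Sp(n_a)$ has infinite
order in $\Omega_*$ if and only if its odd blocks are pairwise distinct. The
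oriented real flag manifold $SO(n)/\prod SO(n_a)$ has infinite order if and
only if all blocks are even and those congruent to $2$ modulo $4$ are pairwise
distinct.
\end{thm}

\begin{cor}\label{c.bound}
{\em (1)} A quaternionic or oriented real flag manifold, or a complex one with
$j\not\equiv3\pmod4$, is an oriented boundary if and only if it fails the
condition of Theorem \ref{t.RH} or Theorem \ref{t.main}, respectively.

{\em (2)} The manifold $X_\l$ has an orientation-reversing homeomorphism if
and only if its complex dimension is odd or two of its odd blocks are equal.
\end{cor}

For $j\equiv3\pmod4$, the manifold $X_\l$ is an oriented boundary if and only
if it is an unoriented one. We do not decide this question about $2$-torsion.

\medskip

The proof of Theorem \ref{t.order} has two steps. We write the push-forward
formula for the class of $X_\l$ as an exterior product of alternating power
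series, one for each block, and expand it at the signature using Schur's
Pfaffian identity. Up to an explicit nonzero factor, the leading term depends
only on $j$ and $n$. This reduces the problem to the tuples
$(1,3,\ldots,2j-3,N)$. For these we differentiate the class with respect to
suitable coefficients of the formal group law, in a way that removes four
blocks at a time. Two tuples are too small for the general argument and need
a separate computation.

\medskip

Section 2 sets up the push-forward formula. In Section 3, we carry out the
expansion at the signature. Section 4 gives a rule for computing derivatives,
and Section 5 deduces the reduction formulas from it. The computations that
start the induction are in Section 6. The appendix contains the proofs of
Theorem \ref{t.RH} and Corollary \ref{c.bound}.

\section{Cobordism classes, push-forwards and alternating series}

Let $R=\Q[c_2,c_4,\ldots]$, where $c_K$ has {\em weight} $K$, and put
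$$f(x)=x\exp(c_2x^2+c_4x^4+\cdots).$$
The index $K$ is always even. The genus $\phi$ with characteristic series
$x/f(x)$ is an isomorphism $\Omega_*\otimes\Q\to R$. We identify $\m$ with
the kernel of the specialization $R\to\Q$ that sends $f$ to $\tanh$. For
$P\in R$, let $\ord P$ be the largest $r$ such that $P\in\m^r$, with
$\ord0=\infty$. Write $\partial_K=\partial/\partial c_K$.

We will use three elementary facts. The order of a product is the sum of the
orders. If $Q$ is a rational linear combination of $r$-th partial derivatives
of $P$, then $\ord P\le r+\ord Q$. In particular, if $P$ is homogeneous for
the weight and contains a monomial with $r$ factors, then $\ord P\le r$.

\subsection{A formula for the cobordism class}
The alternating power series over $R$ form an exterior algebra under the
signed shuffle product $\wedge$. Put $e_h=x^h$. For
$I=\{i_1<\cdots<i_m\}$, put $e_I=e_{i_1}\wedge\cdots\wedge e_{i_m}$, and let
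$G[I]$ be the coefficient of $e_I$ in $G$. The {\em degree} of $I$ is the sum
of its elements, and its {\em excess} is $\exc I=\deg I-\binom m2$. The only
sets of excess $0$ and $1$ are
$$\ul m=\{0,1,\ldots,m-1\},\qquad \ul m^+=\{0,1,\ldots,m-2,m\}.$$
The contraction $\iota_h$ takes the coefficient of the $h$-th power of the
first variable. It is an antiderivation. We put
$\iota_I=\iota_{i_m}\cdots\iota_{i_1}$. Define
$$\om_m=\prod_{1\le i<i'\le m}f(x_{i'}-x_i),\qquad
Z_\l=(\om_{n_1}\wedge\cdots\wedge\om_{n_s})[\ul n].$$

\begin{prop}\label{p.class}
We have $\phi(X_\l)=\pm Z_\l$.
\end{prop}

\begin{proof}
The Chern roots of the tangent bundle are the $x_{i'}-x_i$, where $i<i'$ lie
in different blocks. By the integration formula for homogeneous spaces
\cite{BH,Bo}, the element $\pm\phi(X_\l)$ is the constant term of
\begin{equation}\label{e.push}
\sum_{w\in S_n/S_{n_1}\times\cdots\times S_{n_s}}
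w\Big(\prod\frac1{f(x_{i'}-x_i)}\Big)
=\frac{\om_{n_1}\wedge\cdots\wedge\om_{n_s}}{\om_n}.
\end{equation}
The lowest term of $\om_n$ is $e_{\ul n}$.
\end{proof}

The left hand side of (\ref{e.push}) is the value at $1$ of a generalized
divided difference operator. Such operators compute push-forwards in
cobordism, see \cite{BE} and, for their algebraic form,
\cite[Section 2.1]{HK}. For $X_\l$ the formula is a case of the one in
\cite{BT}.

\subsection{Properties of the series $\om_m$}
The coefficient $\om_m[I]$ has weight $\exc I$. In particular, it vanishes if
$\exc I$ is odd. Induction on $l$ gives
\begin{equation}\label{e.column}
\iota_{\ul l}\,\om_m=\om_{m-l}\prod_i f(x_i)^l.
\end{equation}
The derivation $D=\sum\partial/\partial x_i$ kills $\om_m$, and
$(DG)[\ul n]=nG[\ul n^+]$. Hence
\begin{equation}\label{e.plus}
(\om_{n_1}\wedge\cdots\wedge\om_{n_s})[\ul n^+]=0.
\end{equation}
Next, $\partial_K\om_m=q_K\om_m$, where $q_K=\sum_{i<i'}(x_i-x_{i'})^K$.
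Multiplication by $q_K$ acts on $e_I$ through each pair of factors in turn.
Put $\b_i=(-1)^i\binom Ki$, which is zero unless $0\le i\le K$. Then
\begin{equation}\label{e.pair}
q_K(e_h\wedge e_{h'})=\sum_{l<l',\ l+l'=h+h'+K}
(\b_{l-h}-\b_{l-h'})\,e_l\wedge e_{l'}.
\end{equation}

The series $E=\om_1\wedge\om_3$ will appear throughout. It has only terms of
odd degree, and its term of degree $7$ vanishes by (\ref{e.plus}). Using
$DE=0$, we get
\begin{equation}\label{e.E}
E=B\,(e_{0135}-\tfrac12e_{0126}-\tfrac52e_{0234})
+\mbox{terms of degrees }11,13,\ldots
\end{equation}
Here $B=\om_3[1,3,5]$ has weight $6$. By (\ref{e.pair}) it contains the
monomial $14c_6$, so $\ord B\le1$.

\section{Expansion at the signature}

Order the blocks so that $n_a=2k_a+1$ for $a\le j$ and $n_a=2k_a$ for $a>j$.
Recall that $e=j(j-1)/2$.

\begin{prop}\label{p.tie}
There are elements $T_{j,n}\in\m^e$, depending only on $j$ and $n$, such that
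for every $\l$ with pairwise distinct odd blocks
$$Z_\l\equiv\frac{\prod_{a<b\le j}(k_b-k_a)}{k_1!\cdots k_s!}\;T_{j,n}
\pmod{\m^{e+1}}.$$
\end{prop}

\begin{proof}
For $f=\tanh$, Schur's Pfaffian identity \cite[Section III.8]{Ma} reads
\begin{equation}\label{e.Schur}
\om_{2k}=\om_2^{\wedge k}/k!,\qquad \om_{2k+1}=e_0\wedge\om_2^{\wedge k}/k!.
\end{equation}
In general, write $f=(1+\varepsilon)\tanh$, where $\varepsilon$ is an even
series with coefficients in $\m$. Expand the product of the hyperbolic
tangents in $\om_m$ by (\ref{e.Schur}), and multiply out the factors
$1+\varepsilon$. This writes $\om_m$ as a sum over pairs $(\pi,\Gamma)$, where
$\pi$ is a matching of $\{1,\ldots,m\}$ that omits at most one vertex, and
$\Gamma$ is any graph on these vertices. Each edge of $\Gamma$ contributes a
factor $\varepsilon(x_{i'}-x_i)$.

Let $\eta_k$ and $\theta_k$ be the sums of those terms of $\om_{2k}$ and
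$\om_{2k+1}$, respectively, for which $\pi\cup\Gamma$ is connected. These
series are alternating. Connectedness requires at least $k-1$, respectively
$k$, edges in $\Gamma$. So the coefficients of $\eta_k$ lie in $\m^{k-1}$, and
those of $\theta_k$ lie in $\m^k$. Put $H(z)=\sum_{k\ge1}\eta_kz^k$ and
$\theta(z)=\sum_{k\ge0}\theta_kz^k$. Decomposition into connected components
gives
$$\sum_k\om_{2k}z^k=\exp H(z),\qquad
\sum_k\om_{2k+1}z^k=\theta(z)\wedge\exp H(z).$$
The $\theta_k$ anticommute and have square zero. Therefore
$$\theta(z_1)\wedge\cdots\wedge\theta(z_j)\equiv
\det(z_a^{b-1})\;\theta_0\wedge\cdots\wedge\theta_{j-1}\pmod{\m^{e+1}},$$
and the right hand side has coefficients in $\m^e$. We may thus replace each
$H(z_a)$ by $z_a\om_2$. Now take the coefficient of $\prod z_a^{k_a}$, using
$$\det\Big(\frac1{(k_a-b+1)!}\Big)_{a,b\le j}
=\frac{\prod_{a<b\le j}(k_b-k_a)}{k_1!\cdots k_j!}.$$
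We obtain the statement with
$T_{j,n}=(\theta_0\wedge\cdots\wedge\theta_{j-1}\wedge
\om_2^{\wedge(n-j^2)/2})[\ul n]$.
\end{proof}

We call a tuple {\em special} if it has the form $(1,3,\ldots,2s-3,N)$ with
$N$ odd and $N\ge2s-1$. Sections 4--6 prove the following.

\begin{thm}\label{t.special}
If $\l$ is special and $s\equiv0,1\pmod4$, then $\ord Z_\l\le\binom s2$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{t.main} and \ref{t.order}]
If two odd blocks are equal, then $Z_\l=0$, since $\om_m\wedge\om_m=0$ for odd
$m$. The complex dimension of $X_\l$ has the parity of $e$, so $Z_\l=0$ also
for $j\equiv2,3\pmod4$. In the remaining cases $n\ge j^2$. If $j>0$, there is
a special tuple with $j$ blocks and sum $n$. Theorem \ref{t.special} and
Proposition \ref{p.tie}, applied to this tuple, give $\ord T_{j,n}=e$. If
$j=0$, we get the same from $Z_{(n)}=1$. Proposition \ref{p.tie} applied to
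$\l$ now gives $\ord Z_\l=e$.
\end{proof}

\section{Minors and their derivatives}

The derivatives of $Z_\l$ are no longer classes of flag manifolds. We now
define a larger family of elements of $R$, whose span is closed under
differentiation.

\subsection{Minors}
Let $F=\om_{n_1}\otimes\cdots\otimes\om_{n_s}$ in the graded tensor product of
$s$ exterior algebras. Define vectors in $\Q^s$ by
$$w_0=(1,\ldots,1),\qquad
w_d=(\underbrace{1,\ldots,1}_{d-1},\,s-d+1,\,0,\ldots,0)\quad(1\le d<s).$$
Let $\iota^d_h$ be the sum over $a$ of $w_d(a)$ times the contraction
$\iota_h$ of the $a$-th factor. We call $d$ the {\em color}. For sets
$S,I_1,\ldots,I_{s-1}$ with $n$ elements in total, define the {\em minor}
$$M(S;I_1,\ldots,I_{s-1})=
\iota^0_S\,\iota^{s-1}_{I_{s-1}}\cdots\iota^1_{I_1}F\in R.$$
Thus $Z_\l=M(\ul n;\emptyset,\ldots,\emptyset)$. The {\em type} of a minor is
the list of the sizes of its sets. Its degree and excess are the sums of those
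of its sets. We will use three rules.

\medskip

{\bf (M1)} A minor vanishes if $|I_1|+\cdots+|I_d|>n_1+\cdots+n_d$, because
$w_1,\ldots,w_d$ vanish on the later blocks. In the case of equality, the
first $d$ factors are exhausted. The remaining vectors restrict to those of
the tuple $(n_{d+1},\ldots,n_s)$, so the minor is a multiple of the
corresponding minor for that tuple. In particular, if $n_1=1$, $n_2=3$ and
$|I_2|=4$, then
$$M(S;\emptyset,I_2,I_3,\ldots)=(s-1)^3E[I_2]\,M(S;I_3,\ldots).$$

{\bf (M2)} Replace one element $h$ of one set of a minor by $h+1$, and
multiply by $h+1$. The sum of all the results is zero, because $DF=0$. Terms
with a repeated element are omitted.

{\bf (M3)} Suppose that a minor has excess at most $1$ and that all its $s$
sets contain $\ul l$, where $l$ is even and smaller than every block. Delete
$\ul l$ from each set and subtract $l$ from the other elements. The given
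minor is $(s!)^l$ times the resulting minor for $(n_1-l,\ldots,n_s-l)$.

\medskip

To see (M3), use $\det(w_0,\ldots,w_{s-1})=\pm s!$ and (\ref{e.column}). We
have $f^l=x^l(1+O(x^2))$, and the higher terms do not contribute since there
are no sets of negative excess.

\subsection{A formula for the derivative}
If $X$ is a polynomial in the contractions of positive colors, we write
$\langle S\,|\,X\rangle=\iota^0_SXF$. Put
$$N_{hh'}=\sum_{d=1}^{s-1}\g_d\,\iota^d_{h'}\iota^d_h,\qquad
\g_d=\frac1{(s-d)(s-d+1)}.$$
These operators commute. For $l<l'$ in $S$, let $\epsilon(l,l')$ be the sign
of the permutation that moves $l,l'$ to the end of $S$.

\begin{lemma}\label{l.der}
Let $M=\langle S\,|\,X\rangle$ be a minor with $|S|=m$ and all $|I_d|$ even.
Then $\partial_KM$ is the sum of the {\em main part}
$$\sum_{l<l'\in S}\ \ \sum_{h<h',\ h+h'=l+l'-K}
\epsilon(l,l')\,(\b_{l-h}-\b_{l-h'})\,
\langle S\setminus\{l,l'\}\,|\,N_{hh'}X\rangle$$
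and a {\em remainder} with the following properties.

{\em (1)} It is a rational combination of minors
$M(S';I_1',\ldots,I'_{s-1})$ of degree $\deg M-K$ with $|S'|\ge m-1$. If
$|S'|=m-1$, then exactly one $|I'_d|$ is odd.

{\em (2)} Suppose that all elements of the $I_d$ are at most $h_0$, where
$0\le h_0<m$. If $K>m-1+\exc S+h_0$, then the remainder vanishes.
\end{lemma}

\begin{proof}
Regard $F$ as an alternating function of $n$ pairs $(a_i,x_i)$, where $a_i$ is
the factor to which $x_i$ belongs. Then
$$\partial_KF=\sum_{i<i'}\delta(a_i,a_{i'})(x_i-x_{i'})^KF,$$
where $\delta$ is the Kronecker symbol. So $\partial_K$ acts on two
contractions of $M$ at a time. It lowers the sum of their indices by $K$. If
their colors are $d$ and $d'$, it replaces $w_d\otimes w_{d'}$ by the tensor
$\delta(a,b)w_d(a)w_{d'}(b)$, which we expand in the $w_r\otimes w_{r'}$.

Put $u_0=w_0$, and $u_d=w_0-w_d=(0,\ldots,0,d-s,1,\ldots,1)$ for $d>0$. This
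is an orthogonal basis, and $|u_d|^2=1/\g_d$ for $d>0$. Hence for $r,r'>0$ the
coefficient of $w_r\otimes w_{r'}$ is
\begin{equation}\label{e.tensor}
\g_r\g_{r'}\sum_aw_d(a)w_{d'}(a)u_r(a)u_{r'}(a).
\end{equation}
The size of $S$ drops by two only if $d=d'=0$ and $r,r'>0$. Then
(\ref{e.tensor}) equals $\g_r\delta(r,r')$, and we get the main part.

The size drops by one in two cases. If $d=d'=0$, one contraction of positive
color is added, and (1) is clear. Otherwise we may assume $d'=0$ and
$d,r,r'>0$. The vector $u_d$ is constant on the supports of
$u_{d+1},u_{d+2},\ldots$, so the product of three distinct vectors of our
basis has sum zero. Thus (\ref{e.tensor}) vanishes unless two of $d,r,r'$
coincide. This proves (1).

If $|S'|=m-1$, then $\deg S$ drops by at most $m-1+\exc S$, and
$\sum\deg I_d$ drops by at most $h_0$. If $|S'|\ge m$, these bounds are
$\exc S$ and $2h_0$. This proves (2).
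\end{proof}

We list the coefficients of the main part that we need. If $n_1=1$, $n_2=3$,
and a pair with sum $8$ is added to $I_2=\ul2$, then by (M1) and (\ref{e.E})
the pairs $(3,5)$ and $(2,6)$ enter only through the combination
$\tau=(3,5)-\frac12(2,6)$. Let $K=2k$ and $b_k=(-1)^k\binom{2k+1}k$.
\begin{equation}\label{e.table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\mbox{added pair}&\mbox{removed pair }(l,l')&\mbox{coefficient}/b_k\\ \hline
(h,h+1)&(k+h,\ k+h+1)&1\\
(h,h+1)&(k+h-1,\ k+h+2)&-\frac k{k+2}\\
(h,h+2)&(k+h,\ k+h+2)&\frac2{k+2}\\
\tau&(k+3,\ k+5)&\frac{2(2k+3)}{(k+2)(k+3)}\\
\tau&(k+2,\ k+6)&-\frac{4(k+1)(2k+3)}{(k+2)(k+3)(k+4)}
\end{array}
\end{equation}

\section{Reduction formulas}

In this section $\l$ is special and $s\ge3$. The tuple
$\l'=(n_3-4,\ldots,n_s-4)$ is again special. By (M1), no pair can be added in
color $1$. By (M1) and (\ref{e.E}), at most one pair can be added to
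$I_2=\ul2$, and its sum must be even and at least $8$. We use both facts
without further comment. Put
$$X_1=\prod_{d=2}^{s-1}\iota^d_1\iota^d_0,\qquad
X_2=X_1\prod_{d=3}^{s-1}\iota^d_3\iota^d_2,\qquad
Y_\l=\langle\,\ul{n-4s+10}\,|\,X_2\rangle.$$

\begin{prop}\label{p.first}
If $s\ge4$, then a nonzero rational multiple of $Y_\l$ is a partial derivative
of $Z_\l$ of order $2s-5$. In particular, $\ord Z_\l\le2s-5+\ord Y_\l$.
\end{prop}

\begin{proof}
Apply $\partial_{2m-4}$ to $\langle\ul m\,|\,N_{01}^i\rangle$, where $m=n-2i$.
In the main part $h+h'\le1$, so we get a nonzero multiple of
$\langle\ul{m-2}\,|\,N_{01}^{i+1}\rangle$. After $s-2$ steps we reach a
nonzero multiple of $\langle\ul{n-2s+4}\,|\,X_1\rangle$.

Next apply $\partial_{2m-8}$ to $\langle\ul m\,|\,N_{23}^iX_1\rangle$. Now
$h\ge2$ and $h+h'\le5$, so we get a nonzero multiple of
$\langle\ul{m-2}\,|\,N_{23}^{i+1}X_1\rangle$. After $s-3$ steps we reach a
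nonzero multiple of $Y_\l$. In every step $m\ge n-4s+12\ge12$, since
$n\ge s^2$. So all remainders vanish by Lemma \ref{l.der}(2).
\end{proof}

Since $Z_{\l'}=0$ whenever $s\equiv0,1\pmod4$, we cannot reduce $Z_\l$ to
$Z_{\l'}$. We pass instead through the elements
$$V_\l=\langle\,\ul{n-2}^+\,|\,N_{01}\rangle.$$

\begin{prop}\label{p.second}
If $s\ge5$ and $\l\ne(1,3,5,7,9)$, then $\ord Y_\l\le3+\ord V_{\l'}$.
\end{prop}

\begin{proof}
Put $m=n-4s+10\ge17$ and $k=m-7$. The largest element of $\ul m$ is $k+6$, and
the blocks of $\l'$ have sum $k+1$. We compare
$\partial_{2k-2}\partial_{2k+2}Y_\l$ with $\partial_{2k}^2Y_\l$.

First we check that there are no remainders. For the first derivative this
follows from Lemma \ref{l.der}(2), since $2k>m+2$. The minors produced by
$\partial_{2k+2}$ and $\partial_{2k}$ have $\exc S+h_0\le7$ and
$\exc S+h_0\le9$, respectively. So the same criterion applies to the second
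derivative if $m>20$, and this holds for $s\ge6$.

For $s=5$, the minors in the second remainder have degree $\binom{m-4}2+31$.
Those with $|S'|=m-3$ have $13$ elements of positive color, and exactly one
$|I'_d|$ is odd. Since $|I_1'|\le1$ and $|I_1'|+|I_2'|\le4$, we have
\begin{equation}\label{e.22}
\textstyle\sum_d\deg I'_d\ge22,
\end{equation}
with equality only for the sizes $(1,2,4,6)$, $(1,2,6,4)$, $(0,4,4,5)$ and
$(0,4,5,4)$. As $m-4+22>31$, there are no such minors. If $|S'|=m-2$, the
degree exceeds $\binom{m-4}2$ by at least $27+12$. If $|S'|\ge m-1$, it does
so by at least $42$. These cases are impossible as well.

In the main parts two pairs are added, and their sums together with the excess
of the new set $S$ total $18$. A pair added in a color $d\ge3$ has sum at
least $9$. This leaves three possibilities:
\begin{enumerate}
\item both pairs are $(4,5)$, and the excess is $0$;
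\item the pairs are $\tau$ and $(4,5)$, and the excess is $1$;
\item the pairs are $\tau$ and $(4,6)$, and the excess is $0$.
\end{enumerate}
The first gives $U=\langle\ul{m-4}\,|\,N_{45}^2X_2\rangle$. By (M1) and (M3),
the second gives a nonzero rational multiple $W$ of $BV_{\l'}$, and the third
gives the same multiple of $B\langle\ul{k-1}\,|\,N_{02}\rangle$, the bracket
being taken for $\l'$. By (M2) applied to
$\langle\ul{k-1}\,|\,N_{01}\rangle$, the third element equals
$-\frac{k-1}2W$.

We now read off the coefficients from (\ref{e.table}). Consider
$\partial_{2k-2}\partial_{2k+2}$. If the first derivative replaces
$(k+5,k+6)$ by $(4,5)$, then the second replaces $(k+3,k+4)$ by $(4,5)$, or
$(k+2,k+4)$ by $\tau$ with a minus sign. If the first replaces $(k+4,k+6)$ by
$\tau$, then the second replaces $(k+2,k+5)$ by $(4,5)$ or $(k+3,k+5)$ by
$(4,6)$, with opposite signs. These last two terms cancel, because
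$-\frac{k-1}{k+1}W=\frac2{k+1}\cdot(-\frac{k-1}2W)$. Hence
$$\partial_{2k-2}\partial_{2k+2}Y_\l=
b_{k-1}b_{k+1}\Big(U-\frac{2(2k+1)}{(k+1)(k+2)}W\Big).$$

For $\partial_{2k}^2$, the removed pairs in cases (1), (2) and (3) are
$$(k+4,k+5),\ (k+3,k+6);\qquad (k+2,k+6),\ (k+4,k+5);$$
$$(k+3,k+5),\ (k+4,k+6).$$
The signs are $+$, $-$, $-$, and each case occurs in two orders. Since
$$\frac{4(k+1)(2k+3)}{(k+2)(k+3)(k+4)}+\frac{2(k-1)(2k+3)}{(k+2)^2(k+3)}
=\frac{6k(2k+3)}{(k+2)^2(k+4)},$$
we get
$$\partial_{2k}^2Y_\l=
-\frac{2k}{k+2}\,b_k^2\Big(U-\frac{6(2k+3)}{(k+2)(k+4)}W\Big).$$
The two coefficients of $W$ in the parentheses differ, because
$$3(2k+3)(k+1)-(2k+1)(k+4)=4k^2+6k+5>0.$$
So $BV_{\l'}$ is a linear combination of second derivatives of $Y_\l$. It
remains to use $\ord B\le1$.
\end{proof}

\begin{prop}\label{p.third}
If $s\ge6$, or if $s=3$ and $N\ge7$, then $\ord V_\l\le2s-4+\ord Z_{\l'}$.
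\end{prop}

\begin{proof}
We show that a derivative of $V_\l$ of order $2s-5$ is a nonzero multiple of
$BZ_{\l'}$. We compute the main parts first.

Put $V_i=\langle\ul m^+\,|\,N_{01}^i\rangle$, where $m=n-2i$, and let $k=m-2$.
The derivative $\partial_{2k}$ replaces $(m-3,m)$ by $(0,1)$ with a minus
sign, or $(m-2,m)$ by $(0,2)$. Rule (M2) gives
$kV_{i+1}+2(i+1)\langle\ul k\,|\,N_{02}N_{01}^i\rangle=0$. Therefore
$$\partial_{2k}V_i=b_k\,\frac k{k+2}\cdot\frac i{i+1}\,V_{i+1}.$$
Starting from $V_\l=V_1$, after $s-3$ steps we reach a nonzero multiple of
$\langle\ul{n-2s+4}^+\,|\,X_1\rangle$.

Next apply $\partial_{2m-8}$ a total of $s-3$ times, where $m$ is always the
current size of $S$. If $S=\ul m^+$, it replaces $(m-3,m)$ by $(2,3)$ or
$(m-2,m)$ by $(2,4)$. If $S=\ul m$, it replaces the two largest elements by
$(2,3)$. With $m=n-4s+10$, the result is a nonzero multiple of
$\langle\ul m^+\,|\,X_2\rangle$ plus a combination of other minors. These have
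$S=\ul m$, $I_2=\ul2$, and $I_d=\ul4$ or $\ul4^+$ for $d\ge3$.

Finally, apply $\partial_{2m-10}$. It kills the minors with $S=\ul m$, since
they admit no new pair with sum at most $7$. In
$\langle\ul m^+\,|\,X_2\rangle$ it can only replace $(m-2,m)$ by $\tau$. By
(\ref{e.table}), (M1) and (M3), we get a nonzero multiple of $BZ_{\l'}$.

If $s\ge6$, then in every step $m\ge22$, $K\ge2m-10$ and $\exc S+h_0\le4$. So
there are no remainders. If $s=3$, only the last step occurs, with $m=N+2$.
The minors in its remainder have degree $\binom N2+9$ and $|S'|\ge N+1$. This
is possible only for $N=7$, with type $(8;1,2)$ and excess $1$. By (M1), such
a minor is a multiple of one of the minors $M(\ul8^+;\ul2)$ and
$M(\ul8;\ul2^+)$ for the tuple $(3,7)$. The first vanishes by (M3) and
(\ref{e.plus}), and then the second vanishes by (M2).
\end{proof}

\section{Computations}

We need some coefficients of $\om_3$ and $\om_5$. Put $c_6=t$ and $c_K=0$ for
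$K\ne6$, so that $\om_m=\exp(tq_6)e_{\ul m}$. Repeated use of (\ref{e.pair})
gives
\begin{align*}
\om_3={}&e_{012}+t(2e_{018}-8e_{027}+21e_{036}-35e_{045}-7e_{126}
+14e_{135}-35e_{234})\\
&+t^2(62e_{159}-\tfrac{177}2e_{168}+\cdots)+\cdots,\\
\om_5={}&e_{01234}+t(4e_{0,1,2,3,10}-10e_{01249}+21e_{01258}-35e_{01267}
-5e_{01348}\\
&\qquad+14e_{01357}-35e_{01456}-15e_{02347}+21e_{02356})\\
&+t^2(-190e_{12379}-190e_{13459}+\tfrac{775}2e_{13468}-784e_{13567}\\
&\qquad+\tfrac{855}2e_{12478}-\tfrac{615}2e_{02389}-155e_{03478}
+360e_{01489}\\
&\qquad-644e_{01579}+1106e_{01678}+\cdots)
+t^3(25065e_{13789}+\cdots)+\cdots
\end{align*}
The coefficients of $t$ are listed in full. The last six terms shown at $t^2$
are needed only to compute the term shown at $t^3$.

\subsection{Four blocks}
Put $A=\iota_1\iota_0E=\iota_1\om_3+e_0\wedge f^2$. Apply
$\iota^2_1\iota^2_0$ to $\om_1\otimes\om_3$. The vectors $w_0,w_3,w_4,\ldots$
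equal $1$ on both of the first two blocks, so these two factors may then be
multiplied together. The result is
\begin{equation}\label{e.Theta}
(s-1)\big(A+(s-2)\,e_0\wedge f^2\big).
\end{equation}
For $s=4$ this is $3\Theta$, where $\Theta=A+2e_0\wedge f^2$. As
$w_3=(1,1,2,0)$, a contraction of color $3$ acts on $\Theta$ with coefficient
$1$ and on $\om_5$ with coefficient $2$.

\begin{prop}\label{p.four}
If $\l=(1,3,5,N)$ is special, then $\ord Y_\l\le3$.
\end{prop}

\begin{proof}
{\bf The case $N\ge9$.} Apply $\partial_{2N-6}$. The resulting minors have
degree $\binom{N+1}2+16$. In the remainder, a minor with $|S'|=N+2$ has seven
elements of positive color and exactly one odd $|I'_d|$. Its degree exceeds
$\binom{N+1}2$ by at least $N+1+7>16$. For $|S'|\ge N+3$, the bound is
$2N+3$. So the remainder vanishes. In the main part, the term with $\tau$
vanishes by (M1), (M3) and (\ref{e.plus}). We are left with a nonzero multiple
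of
$$M(\ul{N+1};\emptyset,\ul2,\ul6)=3(\xi\wedge\om_N)[\ul{N+1}],\qquad
\xi=32J_1(\Theta)+16J_2(\Theta).$$
Here $J_i(G)$ is the part of the Leibniz expansion of
$\iota_{\ul6}(G\wedge\om_5)$ in which $i$ contractions fall on $G$.

For even $h$ we have $\om_5[\ul6\setminus\{h\}]=0$, so
$J_1(e_0\wedge f^2)=0$. Thus
$$\xi=32\zeta-16J_2(A),\qquad
\zeta=\iota_{\ul6}\big((A+e_0\wedge f^2)\wedge\om_5\big).$$
By (\ref{e.E}), (\ref{e.column}) and $D\om_5=0$, we have
$J_2(A)=\pm B\,\iota_{\{0,1,2,4\}}\om_5=\pm\frac14B\,Df^4$. This term
contributes nothing, because by (\ref{e.column}) and (\ref{e.plus})
\begin{align*}
(Df^4\wedge\om_N)[\ul{N+1}]&=(N+1)(f^4\wedge\om_N)[\ul{N+1}^+]\\
&=(N+1)(\om_1\wedge\om_{N-4})[\ul{N-3}^+]=0.
\end{align*}
It is therefore enough to find a monomial with two factors in
$(\zeta\wedge\om_N)[\ul{N+1}]$.

Write $\zeta=\sum\zeta_he_h$. Here $h\ge7$ is odd, and $\zeta_h$ has weight
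$h+3$. Expanding the exterior product, we find
$$\zeta_h\equiv\om_3[1,5,h]-\om_5[1,3,4,5,h]-B\,\om_5[0,1,2,4,h]
\pmod{c_2}.$$
The linear terms of the first two summands cancel, as both come from replacing
$(0,2)$ by $(5,h)$. So the monomials with two factors in
$(\zeta\wedge\om_N)[\ul{N+1}]$ are, up to sign, those of $\zeta_N$.

For $N=9$, the coefficient of $c_6^2$ in $\zeta_N$ is $62+190+140=392$. For
$N\ge11$, put $K=N-3$ and apply (\ref{e.pair}) to the coefficients of $t$
above. The coefficients of $c_6c_K$ in $\om_3[1,5,N]$, $\om_5[1,3,4,5,N]$ and
$B\om_5[0,1,2,4,N]$ are, respectively,
$$-2\b_5-7\b_3+14\b_2+35\b_1-28,\qquad 5\b_5+14\b_4+35\b_3,\qquad
14(\b_1-4).$$
So the coefficient of $c_6c_K$ in $\zeta_N$ equals
$$7\binom K3\frac{K^2-17K+162}{20}+7(K-2)^2>0.$$

\medskip

{\bf The case $N=7$.} Now $Y_\l$ has weight $18$, and we compute the
coefficient of $c_6^3=t^3$. We have $Y_\l=3(\Xi\wedge\om_7)[\ul{10}]$. Here
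$\Xi$ is the Leibniz expansion of $\iota_{\ul4}(\Theta\wedge\om_5)$, with a
factor $2$ inserted for each contraction that falls on $\om_5$.

Symmetric polynomials in all ten variables without constant term do not
contribute to the coefficient at $\ul{10}$. Modulo these, the power sums of
the seven variables of $\om_7$ are the negatives of those of the three
variables of $\Xi$. Hence $q_6$ in the former equals
$L=q_6-10\sum x_i^6$ in the latter, and
$$Y_\l=\pm3\,(\exp(tL)\,\Xi)[7,8,9].$$
Indices greater than $9$ may be dropped. Then
$$\Theta=2e_{02}+t(4e_{08}+14e_{35}-7e_{26})
+t^2(62e_{59}-\tfrac{177}2e_{68}).$$
The nonzero coefficients of $\Xi$ are obtained from this and from the
expansion of $\om_5$ above. We list them together with
$v_I=(\exp(tL)e_I)[7,8,9]$, omitting the powers of $t$.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
I&024&048&057&246&345\\ \hline
\Xi[I]&8&-72&112&56&-112\\
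v_I&23315&202&-965/2&-812&1526\\ \hline\hline
I&279&459&468&567&789\\ \hline
\Xi[I]&1520&3632&-4236&1568&-206600\\
v_I&2&-35&14&-35&1
\end{array}$$
We get $\sum\Xi[I]v_I=-543312=-198\cdot14^3$. So the coefficient of $c_6^3$ in
$Y_{(1,3,5,7)}$ is $\pm594\cdot14^3\ne0$.
\end{proof}

\subsection{The tuple $(1,3,5,7,9)$}
In this case it is enough to compare $3$-adic valuations.

\begin{prop}\label{p.five}
If $\l=(1,3,5,7,9)$, then $\ord Y_\l\le5$.
\end{prop}

\begin{proof}
Here $\g_1,\ldots,\g_4$ are $\frac1{20},\frac1{12},\frac16,\frac12$, and
$Y_\l=\langle\ul{15}\,|\,X_2\rangle$. The derivative $\partial_{18}Y_\l$ has no
remainder by Lemma \ref{l.der}(2). Its term with $\tau$ vanishes by (M1), (M3)
and (\ref{e.plus}). So it is a nonzero multiple of
$$Y'=\tfrac16M(\ul{13};\emptyset,\ul2,\ul6,\ul4)
+\tfrac12M(\ul{13};\emptyset,\ul2,\ul4,\ul6).$$
The element $\partial_{12}Y'$ has weight $18$. We show that it is nonzero
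under the specialization $f=x+tx^7$. It then contains one of the monomials
$c_6^3$, $c_6c_{12}$, $c_{18}$, which proves the proposition. Under this
specialization all minors of weight $18$ lie in $\Z t^3$. There are three
kinds of terms.

{\bf A pair added in color $3$ or $4$.} Its sum is at most $11$, so we get a
minor of type $(11;0,2,6,6)$ with coefficient
$\pm\frac1{12}(\b_{l-h}-\b_{l-h'})$. Both indices lie between $4$ and $7$, and
$\binom{12}i$ is divisible by $3$ in this range. So the coefficient is
$3$-integral. At least four of the six contractions with $w_3=(1,1,3,0,0)$
fall on the third factor. Hence these terms have valuation at least $4$.

{\bf The remainder.} Its minors have degree $88=\binom{12}2+22$. Those with
$|S'|\ge13$ have degree at least $90$. So $|S'|=12$, and equality holds in
(\ref{e.22}). Three of the four cases listed there vanish by (M1), (M3) and
$E[\ul4]=0$. The remaining minor has type $(12;1,2,4,6)$ and equals
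$\pm5\cdot24^2\,Y_{(1,3,5,7)}$.

By Propositions \ref{p.tie} and \ref{p.first}, we have
$\ord Y_{(1,3,5,7)}\ge3$. So this element contains neither $c_{18}$ nor
$c_6c_{12}$, and it specializes to $\pm594\cdot14^3t^3$. Thus our minor has
valuation $5$. One of its two new contractions has color $1$, so by the proof
of Lemma \ref{l.der} its coefficient has valuation at least $-1$. This term
too has valuation at least $4$.

{\bf A pair added in color $2$.} By (M1), only the second summand of $Y'$
contributes. Pairs with sum $10$ give coefficients of $E$ of weight $8$, which
specialize to zero. So $\tau$ replaces $(9,11)$ or $(8,12)$, with coefficient
$\pm715$ or $\pm1001$ by (\ref{e.table}). As now $f^4=x^4(1+O(x^6))$, rule
(M3) remains valid for excess $3$. Using (M1), (M3) and (\ref{e.Theta}) for
$s=3$, we find that these terms add up to
$$\tfrac1{24}\cdot4^3\cdot14t\cdot6^4\cdot2\,
\big(\pm715\,G[0,1,2,3,4,6,8]\pm1001\,G[0,1,2,3,5,6,7]\big),$$
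where $G=(A+e_0\wedge f^2)\wedge\om_5$. Neither coefficient of $G$ involves
$c_{12}$. In the first one, the contributions of $\om_3[1,6,8]$ and
$\om_5[1,3,4,6,8]$ cancel, and in the second there are none. So we may use
the expansions at the beginning of this section, which give
\begin{align*}
G[0,1,2,3,4,6,8]&=(-\tfrac{775}2+35-\tfrac{177}2)\,t^2=-441t^2,\\
G[0,1,2,3,5,6,7]&=(784-490-98)\,t^2=196t^2.
\end{align*}
Since $3$ divides $441$ but not $1001\cdot196$, the sum has valuation exactly
$3$. It cannot cancel against the other terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.special}]
For $s=1$ we have $Z_\l=1$. For $s=4$ and for $\l=(1,3,5,7,9)$, combine
Proposition \ref{p.first} with Propositions \ref{p.four} and \ref{p.five},
respectively. In all other cases, Propositions \ref{p.first} and
\ref{p.second} apply to $\l$, and Proposition \ref{p.third} applies to $\l'$.
The tuple $\l''$ is special and has $s-4$ blocks. By induction,
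$$\ord Z_\l\le(2s-5)+3+(2s-8)+\binom{s-4}2=\binom s2.\qedhere$$
\end{proof}

\section{Appendix: Quaternionic and real flag manifolds}

\begin{proof}[Proof of Theorem \ref{t.RH}]
Let $P=Sp(n)/\prod Sp(n_a)$. Its complementary roots are the $x_{i'}\pm x_i$,
where $i<i'$ lie in different blocks. So $\pm\phi(P)$ is the constant term of
(\ref{e.push}), with $f(x_{i'}-x_i)$ replaced everywhere by
$f(x_{i'}-x_i)f(x_{i'}+x_i)$. As before, it vanishes if two odd blocks are
equal. Since
$$\tanh(y-x)\tanh(y+x)=\frac{\cosh2y-\cosh2x}{\cosh2y+\cosh2x},$$
Schur's identity still applies. In particular, if all blocks are even, the
signature of $P$ is $\pm(n/2)!/\prod(n_a/2)!\ne0$.

Now assume that the odd blocks are pairwise distinct. Let $P\to P'$ be the
fibration that merges all blocks of the same size. Its fiber is a product of
quaternionic flag manifolds with even blocks, so it has nonzero signature. The
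class
$$p_1(P)=2\sum_a(n-n_a)\sum_{i\in\,{\rm block}\ a}x_i^2$$
is the pull-back of a class $y\in H^4(P';\Q)$. The substitution
$x_i^2\mapsto x_i$ identifies $H^*(P';\Q)$ with the cohomology ring of the
complex flag manifold with the same blocks. It sends $y$ to a combination of
the first Chern classes of the blocks with pairwise distinct coefficients.
Such a class is ample for a suitable ordering of the blocks. Hence
$y^r\ne0$, where $4r=\dim P'$. With $L(P)$ the Hirzebruch class, the number
$\int_Pp_1(P)^rL(P)$ is the product of $\int_{P'}y^r$ and the signature of the
fiber. So it is nonzero.

The manifold $SO(2n)/\prod SO(2n_a)$ has the same complementary roots as $P$.
In the sum over its Weyl group cosets, each term for $P$ occurs $2^{s-1}$
times. So its genus is $\pm2^{s-1}\phi(P)$. This settles the oriented real
flag manifolds with even blocks.

If there are both an odd block $n_a$ and an even block $n_b$, reverse the
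orientations of these two subspaces. This diffeomorphism has degree
$(-1)^{2n-n_a-n_b}=-1$. If all blocks are odd, the isotropy group has smaller
rank than $SO(n)$. Then some circle acts without fixed points, and the
Pontryagin numbers vanish \cite{Bo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.bound}]
For (1), by Wall's theorem it suffices to show that the manifolds of finite
order in question are unoriented boundaries. Oriented real flag manifolds, and
flag manifolds with two equal blocks, have free involutions and therefore
bound. If $j\equiv2\pmod4$, then $n$ is even and some block is odd. In this
situation $X_\l$ is an unoriented boundary by \cite[Remark 3.9]{NS}.

For (2), the orientation-reversing maps were described in the introduction. In
all other cases $X_\l$ has a nonzero Pontryagin number by Theorem
\ref{t.main}. This rules out an orientation-reversing homeomorphism, because
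rational Pontryagin classes are topological invariants \cite{No}.
\end{proof}

\end{document}
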